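\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks
\begin{document}

\begin{titlepage}
\title{Necessary and sufficient conditions for Gumbel extrema of locally stationary Gaussian fields on growing manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $X_h$ be a Gaussian field on $h^{-1}\M$, locally stationary of index $\alpha$, where $\M$ is a compact $d$-dimensional manifold or a regular rectifiable set. Qiao and Polonik proved a Gumbel limit for $\sup|X_h|$ as $h\to0$ when the correlations at distance $\delta$ are $o((\log\delta)^{-2d/\alpha})$. We give a necessary and sufficient condition for this limit, assuming nothing about the long-range dependence. For all fields whose correlations lie strictly below the log-correlated profile, the condition is that the correlation multiplied by $\log(1/h)$ tends to zero in measure. For arbitrary fields we obtain an exponential integral test, which is sufficient with any exponent above $1$ and necessary with any exponent below $1/2$. The profile and both exponents are sharp.
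\end{abstract}
\vfill
{\small {\em AMS 2020 subject classifications.} Primary 60G70, 60G15.\\
{\em Keywords and phrases.} Local stationarity, Berman's condition, sojourn times, Gaussian correlation inequality}
\end{titlepage}

\section{Introduction}

Limit laws for the maximum of a Gaussian field underlie many simultaneous confidence statements. The model case is the band of Bickel and Rosenblatt (1973) for a density estimator with bandwidth $h$, which rests on a Gumbel limit for a process on $[0,1/h]$. When the target is a density ridge or a level set, the interval is replaced by a manifold dilated by the factor $1/h$.

Tail asymptotics on a fixed manifold were found by Mikhaleva and Piterbarg (1997). Qiao and Polonik (2018) obtained the Gumbel limit on a growing $d$-dimensional manifold of positive reach. Let $\alpha\in(0,2]$ be the index of local stationarity, and let $Q(\delta)$ be the supremum over $h$ of the absolute correlations at distances exceeding $\delta$. Their theorem requires $Q(\delta)<1$ for $\delta>0$ and
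\begin{equation}\label{old}
Q(\delta)(\log\delta)^{2d/\alpha}\le v(\delta)\quad\text{for large }\delta,
\end{equation}
with a function $v$ that decreases slowly to zero. Qiao (2021) treats product manifolds that may depend on $h$, under a condition of the same form.

For stationary sequences and fields on boxes, the weaker condition $Q(\delta)\log\delta\to0$ of Berman (1964) suffices; see Leadbetter et al.\ (1983), Piterbarg (1996) and Beliaev and Hegde (2026). Leadbetter et al.\ (1978) gave an averaged sufficient condition. Slower regular decay leads to other limits (Mittal and Ylvisaker, 1975; Tan et al., 2012; Li and Muirhead, 2026). The general converse statements known to us concern different properties. One is Poisson convergence in discrete time (Piterbarg, 1996, Corollary 13.1, as discussed by Beliaev and Hegde, 2026). Another is the first-order growth of the maximum, uniformly over subsets (Gao and Stoev, 2020).

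Much stronger correlations are compatible with a Gumbel limit in models with special structure, such as hierarchical fields (Bovier and Kurkova, 2004; Kistler and Schmidt, 2015) and sparsely equicorrelated fields (Heiny et al., 2026). Log-correlated fields, in contrast, have a different centering and a different limit (Ding et al., 2017).

In this paper we characterize the locally stationary fields for which the conclusion of Qiao and Polonik holds. An averaged form of Berman's condition turns out to be necessary in all cases. It is also sufficient throughout the range below the log-correlated profile, without any hierarchical structure. The proofs use the sojourn method of Berman (1982) and size biasing as in the Chen--Stein method (Barbour et al., 1992). Necessity comes from the inequalities of Royen (2014) and Ehrhard (1983), and the sharp range of sufficiency from a comparison with the multiplicative chaos of Kahane (1985).

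The set-up is the following. Let $1\le d\le n$, let $\M\subset\R^n$ be compact of dimension $d$, and put $\M_h=h^{-1}\M$. For $0<h\le1$ let $\{X_h(t),t\in\M_h\}$ be a centered Gaussian field with continuous paths, unit variance and covariance $r_h$. With the levels $\theta_z$ defined in (\ref{theta}) below, we ask when
\begin{equation}\tag{G}
\lim_{h\to0}\PP\Big\{\sup_{t\in\M_h}|X_h(t)|\le\theta_z\Big\}=\exp\{-2e^{-z}\}\qquad\text{for all }z\in\R .
\end{equation}

\section{Main Result}

We write $V_d$ for $d$-dimensional Hausdorff measure. Two standing assumptions are needed, and both are local.

\begin{definition}[Admissible set]\label{adm}
A compact set $\M\subset\R^n$ of positive diameter is admissible if it is covered, up to a $V_d$-null set, by countably many Lipschitz images of $\R^d$, and if there are $c,C>0$ with
\[
c\ell^d\le V_d\{y\in\M:\|y-x\|\le\ell\}\le C\ell^d,\qquad x\in\M,\ 0<\ell\le\operatorname{diam}\M .
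\]
\end{definition}

Compact $C^1$ or Lipschitz submanifolds, with or without boundary, are admissible.

\begin{definition}[Uniform local stationarity]\label{ls}
The family $X_h$ is uniformly locally stationary of index $\alpha\in(0,2]$ if there are invertible $n\times n$ matrices $D_x$, continuous in $x\in\M$, such that
\[
\lim_{\delta\to0}\ \limsup_{h\to0}\ \sup_{s,t\in\M_h,\ 0<\|s-t\|\le\delta}\bigg|\frac{1-r_h(s,t)}{\|D_{hs}(t-s)\|^\alpha}-1\bigg|=0 .
\]
\end{definition}

Fix any $\delta_0>0$ such that, for small $h$ and $\|s-t\|\le\delta_0$,
\begin{equation}\label{d0}
r_h(s,t)\ge0\quad\text{and}\quad c\|s-t\|^\alpha\le1-r_h(s,t)\le C\|s-t\|^\alpha .
\end{equation}
An admissible set has an approximate tangent space $T_x\M$ at almost every $x$. Let the columns of $M_x$ be an orthonormal basis of it. Let $\|D_xM_x\|_d$ be the square root of the sum of the squared minors of order $d$, which is the Jacobian of $D_x$ on $T_x\M$. Put $I=\int_\M\|D_xM_x\|_d\,dV_d$, and let $\mu_h$ be the probability measure on $\M_h$ with $V_d$-density proportional to $\|D_{ht}M_{ht}\|_d$. Set
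\[
u=\sqrt{2d\log h^{-1}},\qquad K_h(s,t)=u^2r_h(s,t).
\]
With $H=H_\alpha^{(d)}$ the Pickands constant (see Section~\ref{misc}), the levels of Qiao and Polonik are
\begin{equation}\label{theta}
\theta_z=u+\frac1u\bigg[z+\Big(\frac d\alpha-\frac12\Big)\log\log h^{-1}+\log\Big\{\frac{(2d)^{d/\alpha-1/2}}{\sqrt{2\pi}}HI\Big\}\bigg].
\end{equation}

The characterization involves two conditions. The first is Berman's condition in measure:
\begin{equation}\tag{B}
\iint\min\{1,|K_h(s,t)|\}\,\mu_h(ds)\mu_h(dt)\to0 .
\end{equation}
The second is an anti-clustering condition. Let $\mathcal S_h(s)=\{t\in\M_h:\|t-s\|>\delta_0,\ |K_h(s,t)|>1\}$. We require that, for all $z\in\R$ and $\epsilon>0$,
\begin{equation}\tag{A}
\int\PP\Big(V_d\{t\in\mathcal S_h(s):|X_h(t)|>\theta_z\}>\epsilon u^{-2d/\alpha}\ \Big|\ X_h(s)>\theta_z\Big)\mu_h(ds)\to0 .
\end{equation}
In the statements below, $\M$ is admissible and all families are uniformly locally stationary.

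\begin{theorem}\label{T1}
\begin{enumerate}
\item[(a)] Always $\liminf_{h\to0}\PP\{\sup_{\M_h}|X_h|\le\theta_z\}\ge\exp\{-2e^{-z}\}$.
\item[(b)] The limit {\rm(G)} holds if and only if {\rm(B)} and {\rm(A)} hold. In that case also $\PP\{\sup_{\M_h}X_h\le\theta_z\}\to\exp\{-e^{-z}\}$.
\end{enumerate}
\end{theorem}

The next theorem involves the covariance alone. We say that $(\mathrm E_\kappa)$ holds if, for some $C$ and all small $h$,
\begin{equation}\tag{$\mathrm E_\kappa$}
|K_h(s,t)|\le2d\kappa\log\frac1{h\|s-t\|}+C\qquad\text{whenever }\|s-t\|>\delta_0 .
\end{equation}
The value $\kappa=1$ gives the profile $1-\log\|s-t\|/\log h^{-1}$ of a log-correlated field. For $\beta>0$ we say that $(\mathrm T_\beta)$ holds if there are Borel sets $\Gamma_h\subset\M_h$ with $\mu_h(\Gamma_h)\to1$ and
\begin{equation}\tag{$\mathrm T_\beta$}
\iint_{\Gamma_h\times\Gamma_h}\one\{\|s-t\|>\delta_0\}\bigg[\exp\Big\{\frac{\beta|K_h(s,t)|}{1+|r_h(s,t)|}\Big\}-1\bigg]\mu_h(ds)\mu_h(dt)\to0 .
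\end{equation}

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(a)] If $(\mathrm E_\kappa)$ holds for some $\kappa<1$, then {\rm(G)} is equivalent to {\rm(B)}.
\item[(b)] If $(\mathrm T_\beta)$ holds for some $\beta>1$, then {\rm(G)} holds.
\item[(c)] If {\rm(G)} holds, then $(\mathrm T_\beta)$ holds for every $\beta<1/2$. The sets can even be chosen so that $\iint_{\Gamma_h\times\Gamma_h}(e^{\beta|K_h|}-1)\,d\mu_h\,d\mu_h\to0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $Q(\delta)<1$ for all $\delta>0$. If $Q(\delta)\log\delta$ is bounded as $\delta\to\infty$, then {\rm(G)} is equivalent to {\rm(B)}. If $Q(\delta)\log\delta\to0$, then {\rm(G)} holds.
\end{corollary}

None of these thresholds can be moved.

\begin{theorem}\label{T3}
Statements (a)--(c) hold for every $\M$ and $\alpha$.
\begin{enumerate}
\item[(a)] Some family satisfies {\rm(B)} and $(\mathrm E_1)$ but not {\rm(G)}.
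\item[(b)] For each $\beta>1/2$, some family satisfies {\rm(G)} but not $(\mathrm T_\beta)$.
\item[(c)] Let $Q_0\ge0$ be nonincreasing with $\limsup_{\delta\to\infty}Q_0(\delta)\log\delta>0$. Some family with $Q(\delta)<1$ for all $\delta>0$, and $Q(\delta)\le Q_0(\delta)$ for large $\delta$, violates {\rm(G)}.
\item[(d)] On $\M=[0,1]$, some family satisfies $(\mathrm T_\beta)$ for all $\beta<1$ but not {\rm(G)}. Its correlations at distances exceeding $\delta_0$ tend to zero uniformly.
\end{enumerate}
\end{theorem}

{\bf Remarks.}
\begin{enumerate}
\item The hypotheses of Qiao and Polonik imply those of Definitions~\ref{adm} and~\ref{ls}, with $D_x$ their limit matrix $D^0_x$. Since $2d/\alpha\ge1$, Corollary~\ref{cor} contains their theorem. By Theorem~\ref{T3}(c) it gives the best possible decay rate for $Q$.
\item Theorem~\ref{T2}(a) does not need $Q(\delta)\to0$. For example, it allows a constant correlation $\rho$ up to distance $h^{-b}$ whenever $\rho+b<1$; see Part 7 of the proof.
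\item The log-correlated profile is a barrier for every family. Suppose that $h\le\ell_h\to0$, $\kappa>1$, and $|K_h(s,t)|\ge2d\kappa\log(1/\ell_h)$ whenever $\|s-t\|\le\ell_h/h$. Cover $\M_h$ by $O(\ell_h^{-d})$ sets of diameter $\ell_h/h$. By the Cauchy--Schwarz inequality such pairs have measure at least $c\ell_h^d$ in $\Gamma_h\times\Gamma_h$. So (G) fails by Theorem~\ref{T2}(c).
\item Theorem~\ref{T2}(b) is an analogue of the condition of Leadbetter et al.\ (1978). Part (c) shows that this type of condition is also necessary, up to a factor $2$ in the exponent. The exponent $1/2$ also appears in a conjecture of Kahane on multiplicative chaos, discussed by Shamov (2016).
\item Condition (A) is not a closed formula in $r_h$. For families that satisfy $(\mathrm T_\beta)$ for all $\beta<1/2$ and are covered by neither part (a) nor part (b) of Theorem~\ref{T2}, we have no criterion more explicit than Theorem~\ref{T1}. We do not treat the product structures or $h$-dependent manifolds of Qiao (2021).
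\end{enumerate}

\section{Proofs of the theorems}

We drop the index $h$, and limits are taken as $h\to0$ unless stated otherwise. The constants $c,C>0$ do not depend on $h$. Let $\phi,\Phi$ be the standard normal density and distribution function, and $\bar\Phi=1-\Phi$. Let $B(t,\ell)$ be the closed ball of radius $\ell$ about $t$ in $\M_h$. Write
\[
\theta=\theta_z,\qquad\lambda_z=2e^{-z},\qquad q=u^{-2/\alpha}.
\]
Note that $\theta_{z+y}=\theta_z+y/u$ and $\theta-u\to0$. We first introduce the objects used in the proofs and describe the plan.

\medskip
{\bf (i)} {\em Sojourns.} Let $\nu=Ih^{-d}q^{-d}\mu$. Admissibility gives
\begin{equation}\label{reg}
cR^d\le\nu(B(t,Rq))\le CR^d,\qquad0<Rq\le\operatorname{diam}\M_h .
\end{equation}
Define $L_z(A)=\nu\{t\in A:|X(t)|>\theta_z\}$ and $L_z^+(A)=\nu\{t\in A:X(t)>\theta_z\}$. We omit $z$ when it is fixed, and $A$ when $A=\M_h$. By (\ref{theta}),
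\begin{equation}\label{mean}
\E L(A)=\mu(A)\,\E L,\qquad\E L=2\nu(\M_h)\bar\Phi(\theta)\to\lambda_z/H .
\end{equation}
Small perturbations hardly change $L$. If $|f|\le\epsilon/u$ on $A$, where $f$ may be random, the sojourns in $A$ of $X+f$ and of $X$ differ by at most $L_{z-\epsilon}-L_{z+\epsilon}$, and
\begin{equation}\label{stab}
\lim\E(L_{z-\epsilon}-L_{z+\epsilon})=O(\epsilon)\qquad(\epsilon\to0).
\end{equation}

{\bf (ii)} {\em Conditioning on an exceedance.} Let $\xi$ be a standard normal variable conditioned to exceed $\theta$, independent of $X$. The field
\[
X^s(t)=X(t)+r(s,t)(\xi-X(s))
\]
has the law of $X$ given $X(s)>\theta$. Denote its sojourns by $L^s$. Under $\PP^*$ the point $s$ is drawn from $\mu$, independently of $(X,\xi)$. For a functional $F\ge0$, Fubini's theorem gives
\begin{equation}\label{bias}
\E[L^+(A)F(X)]=\tfrac12\,\E L\int_A\E F(X^s)\,\mu(ds).
\end{equation}
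If $F$ is even, the same holds with $L(A)$ on the left and without the factor $\frac12$.

A standard normal pair $(U,U')$ with correlation $\rho\in(-1,1)$ satisfies
\[
\PP(U>\theta,U'>\theta)=2\PP(U'>U>\theta)\le2\bar\Phi(\theta)\bar\Phi\big(\theta\sqrt{(1-\rho)/(1+\rho)}\big).
\]
Hence, for every $\beta>1$ and small $h$, with $r=r(s,t)$,
\begin{equation}\label{pair}
\PP(|X^s(t)|>\theta)\le4\bar\Phi\bigg(\theta\sqrt{\frac{1-|r|}{1+|r|}}\bigg)\le C_\beta\bar\Phi(\theta)\exp\Big\{\frac{\beta|K(s,t)|}{1+|r|}\Big\}.
\end{equation}
For the second inequality use Mills' ratio when $|r|\le1/2$. When $|r|>1/2$ use $\bar\Phi(y)\le e^{-y^2/2}$; the extra factor $\theta$ is absorbed because $\beta>1$.

\medskip
{\bf (iii)} {\em Blocks.} Let $0<w<\ell$. Averaging over translations gives a partition of $\R^n$ into congruent cubes of diameter $\ell$ with
\begin{equation}\label{faces}
\mu\{s:s\text{ is within distance }w\text{ of a face}\}\le Cw/\ell .
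\end{equation}
Take $\ell=\delta_0/2$ and $w=\sqrt q$, and call the traces $J$ of the cubes on $\M_h$ blocks. Let $W_z$ be the number of blocks with $\sup_J|X|>\theta_z$.

\medskip
{\bf (iv)} {\em Plan.} Parts 1 and 2 analyze the local cluster $N^s=L^s(B(s,\delta_0))$ and relate sojourns to suprema. Under (B), the variable $L^s$ is approximately the sum of $N^s$, an independent copy of $L$, and the sojourn in $\mathcal S(s)$. Part 3 shows that (G) holds exactly when the last term vanishes. Part 4 derives (B) from (G). Parts 5 and 6 give the explicit criteria, and Part 7 the examples.

\bigskip
{\bf Details of the proofs.}

\medskip
{\bf Part 1.} {\em The local cluster.} Let $\chi$, $\mathcal E$ and $S$ be as in Section~\ref{misc}.

\begin{lemma}\label{local}
Under $\PP^*$ we have $N^s\Rightarrow S$ and $\E^*N^s\to\E S<\infty$. If {\rm(B)} holds and $L\Rightarrow L_\infty$ along a sequence, then $(N^s,L)\Rightarrow(S,L_\infty)$ along it, with $S$ and $L_\infty$ independent.
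\end{lemma}

\begin{proof}
By (\ref{d0}) and (\ref{pair}),
\begin{equation}\label{near}
\PP(|X^s(t)|>\theta)\le C\exp\{-c\|(t-s)/q\|^\alpha\},\qquad\|t-s\|\le\delta_0 .
\end{equation}
With (\ref{reg}), this shows that $N_R^s=L^s(B(s,Rq))$ approximates $N^s$ in mean as $R\to\infty$, uniformly in $s$ and small $h$. Since $N^s_R\le CR^d$, the variables $N^s$ are uniformly integrable.

Fix $R$ and write $s=x/h$; the law of $x$ does not depend on $h$. Given $s$, draw $t_1,\dots,t_k$ independently from the normalized restriction of $\nu$ to $B(s,Rq)$. The variable
\begin{equation}\label{sample}
\nu(B(s,Rq))\,\frac1k\sum_{i\le k}\one\{|X^s(t_i)|>\theta\}
\end{equation}
is within $CR^dk^{-1/2}$ of $N^s_R$ in mean square norm. Put $v_i=D_x(t_i-s)/q$. By Lemma~\ref{tools}(a), for almost every $x$ the $v_i$ converge in law to independent uniform points of the ellipsoid $D_x\{v\in T_x\M:\|v\|\le R\}$, and $\nu(B(s,Rq))$ converges to the volume of this ellipsoid.

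Let $Y_i=u(X(t_i)-r(s,t_i)X(s))$. Given the points, $Y=(Y_i)$ is centered Gaussian. By Definition~\ref{ls} its covariances are $\|v_i\|^\alpha+\|v_j\|^\alpha-\|v_i-v_j\|^\alpha+o(1)$, and
\[
u(X^s(t_i)-\theta)=Y_i-\|v_i\|^\alpha+u(\xi-\theta)+o_P(1),\qquad u(\xi-\theta)\Rightarrow\mathcal E .
\]
So the indicators in (\ref{sample}) converge jointly to $\one\{\chi(v_i)+\mathcal E>0\}$. Here $\chi$ is isotropic, so we may identify $D_xT_x\M$ with $\R^d$. Letting $k\to\infty$ and then $R\to\infty$ proves the first assertion.

Now assume (B), and let
\[
A=\Big\{t:|K(s,t)|+\sum_{i\le k}|K(t_i,t)|\le\epsilon\Big\}.
\]
By (\ref{reg}) the law of each $t_i$ has a bounded density with respect to $\mu$. Hence $\mu(A)\to1$ in probability. Condition on the points, and take $b\in\R^k$ and $a\ge0$. By the Cameron--Martin formula,
\[
\E\big[e^{\langle b,Y\rangle}e^{-aL(A)}\big]=\E e^{\langle b,Y\rangle}\cdot\E e^{-aL'(A)},
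\]
where $L'$ is the sojourn of $X+f$ and
\[
f(t)=u\sum_ib_i\big(r(t_i,t)-r(s,t_i)r(s,t)\big).
\]
On $A$ we have $|f|\le\epsilon\sum_i|b_i|/u$. The exponential moments of $Y$ are bounded. Using (\ref{mean}) and (\ref{stab}), and letting $\epsilon\to0$, we get, still conditionally on the points,
\[
\E\big[e^{\langle b,Y\rangle}e^{-aL}\big]-\E e^{\langle b,Y\rangle}\,\E e^{-aL}\to0\quad\text{in probability.}
\]
Thus in the joint limit $L$ is independent of $(x,(v_i),Y)$. The variable $\xi$ is independent of all of these. So $L$ is asymptotically independent of (\ref{sample}), and we let $k\to\infty$ and $R\to\infty$ as before.
\end{proof}

{\bf Part 2.} {\em From sojourns to suprema.}

\begin{lemma}\label{link}
\begin{enumerate}
\item[(a)] For $\epsilon>0$, $\lim_{b\downarrow0}\limsup_h\PP(\sup|X|>\theta_{z+\epsilon},\,L_z<b)=0$. The same holds for $\sup X$ and $L_z^+$.
\item[(b)] The numbers $p_J=\PP(\sup_J|X|>\theta_z)$ satisfy $\max_Jp_J\to0$ and $\limsup\sum_Jp_J\le\lambda_z$.
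\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\eta<1$. By (\ref{reg}), $\M_h$ is covered by at most $C\nu(\M_h)\eta^{-d}$ balls $U=B(t_0,\eta q)$, each with $\nu(U)\ge c\eta^d$. Call $U$ irregular if $\sup_U\sigma X>\theta_{z+\epsilon}$ and $\inf_U\sigma X\le\theta_z$ for one of the signs $\sigma=\pm1$.

The field $Y(t)=u(X(t)-r(t_0,t)X(t_0))$ is independent of $X(t_0)$ and vanishes at $t_0$. On $U$ it satisfies $\E(Y(t)-Y(t'))^2\le C\|(t-t')/q\|^\alpha$. Put $\omega=\sup_U|Y|+C\eta^\alpha$. By Lemma~\ref{tools}(b),
\[
\PP(\omega>y)\le Ce^{-cy^2/\eta^\alpha},\qquad y\ge0 .
\]
If $|X(t_0)|\le2u$, then $u|X(t)-X(t_0)|\le\omega$ on $U$. In that case irregularity with $\sigma=1$ forces $\omega>\epsilon/2$ and $|u(X(t_0)-\theta)|\le\omega$. The density of $u(X(t_0)-\theta)$ at $y$ is at most $C\bar\Phi(\theta)e^{2|y|}$. Therefore
\[
\PP(U\text{ is irregular})\le C\bar\Phi(\theta)\,\E\big[e^{2\omega};\omega>\epsilon/2\big]+2\bar\Phi(2u)\le C\bar\Phi(\theta)e^{-c\epsilon^2/\eta^\alpha}+2h^{4d}.
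\]
So the expected number of irregular balls has upper limit at most $C\eta^{-d}e^{-c\epsilon^2/\eta^\alpha}$, which vanishes as $\eta\to0$. An exceedance of $\theta_{z+\epsilon}$ in a ball that is not irregular gives a sojourn of at least $b=c\eta^d$ at level $\theta_z$, with the same sign. This proves (a).

By Lemma~\ref{tools}(b), $\E\sup_J|X|\le C$, so $\max_Jp_J\to0$. Let $J^+$ be the $2q$-neighborhood of $J$. Each ball meets at most $2^n$ blocks. Hence, up to $2^n$ times the expected number of irregular balls, $\E W_{z+\epsilon}$ is at most
\[
\sum_J\PP(L(J^+)\ge b)=\E L\sum_J\int_{J^+}\E\bigg[\frac{\one\{L^s(J^+)\ge b\}}{L^s(J^+)}\bigg]\mu(ds),
\]
where we used (\ref{bias}). Points within $\sqrt q$ of a face contribute $o(1)$, by (\ref{faces}). Every other point $s$ lies in exactly one $J^+$, and $B(s,\sqrt q)\subset J^+\subset B(s,\delta_0)$. For these points $L^s(J^+)-N^s\to0$ in mean, by (\ref{near}). The function $\one\{y\ge b\}/y$ is bounded and upper semicontinuous. By Lemmas~\ref{local} and~\ref{pick}, the upper limit of the last display is at most $(\lambda_z/H)\E[1/S]=\lambda_z$. Letting $\eta\to0$ gives $\limsup\E W_{z+\epsilon}\le\lambda_z$ for all $z$ and $\epsilon>0$, and (b) follows.
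\end{proof}

By Lemma~\ref{tools}(c), $\PP(W_z=0)\ge\prod_J(1-p_J)$. Together with Lemma~\ref{link}(b), this proves Theorem~\ref{T1}(a).

\medskip
{\bf Part 3.} {\em The role of anti-clustering.}

\begin{lemma}\label{dich}
Assume {\rm(B)}. Let $\Gamma=\Gamma_h$ be Borel sets with $\mu(\Gamma)\to1$, and put $\Delta^s=L^s(\mathcal S(s)\cap\Gamma)$. Then {\rm(G)} holds if and only if, for every $z$, $\Delta^s\to0$ in $\PP^*$-probability.
\end{lemma}

\begin{proof}
We first show that under $\PP^*$
\begin{equation}\label{split}
L^s(\Gamma)=N^s+L+\Delta^s+o_P(1).
\end{equation}
Integrating (\ref{near}) first in $s$ gives $\E^*L^s(B(s,\delta_0)\setminus\Gamma)\le C\mu(\Gamma^c)\to0$. With probability tending to one, $|\xi-X(s)|\le2u$, and then $|X^s-X|\le2|K(s,\cdot)|/u$. By (B), the set
\[
\{t\in\Gamma:\|t-s\|>\delta_0,\ |K(s,t)|\le\epsilon\}
\]
has $\mu$-measure tending to one in probability. By (\ref{mean}) and (\ref{stab}), the sojourn of $X^s$ in it differs from $L$ by at most a variable of mean $O(\epsilon)+o(1)$. On $\{t:\epsilon<|K(s,t)|\le1\}$ the sojourn of $X^s$ is at most the value of $L_{z-2}$ on this set, whose mean tends to zero. Letting $\epsilon\to0$ proves (\ref{split}).

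By Lemma~\ref{local}, every sequence $h\to0$ has a subsequence along which $(N^s,L,\Delta^s)\Rightarrow(S,L_\infty,\Delta)$. Here $\Delta\in[0,\infty]$, and $S$ and $L_\infty$ are finite and independent. Let $\varphi(a)=\E e^{-aL_\infty}$. By (\ref{bias}),
\[
\E\big[L(\Gamma)e^{-aL(\Gamma)}\big]=\E L\cdot\E^*\big[\one_\Gamma(s)e^{-aL^s(\Gamma)}\big].
\]
Since $L-L(\Gamma)\to0$ in mean, we obtain for $a>0$
\[
-\varphi'(a)=\frac{\lambda_z}H\,\E e^{-a(S+L_\infty+\Delta)}\le\frac{\lambda_z}H\,\varphi(a)\,\E e^{-aS}.
\]
Equality holds if $\Delta=0$ almost surely. Otherwise the inequality is strict for all $a>0$. Divide by $\varphi$, integrate over $(0,\infty)$, and use Lemma~\ref{pick}. This gives
\begin{equation}\label{void}
\PP(L_\infty=0)\ge e^{-\lambda_z},\quad\text{with equality if and only if }\Delta=0\text{ a.s.}
\end{equation}
By the portmanteau theorem and Lemma~\ref{link}(a), along the subsequence and for every $\epsilon>0$,
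\begin{equation}\label{sand}
\limsup\PP(\sup|X|\le\theta_z)\le\PP(L_\infty=0)\le\liminf\PP(\sup|X|\le\theta_{z+\epsilon}).
\end{equation}
If (G) holds, then (\ref{sand}) forces equality in (\ref{void}), so $\Delta=0$. Conversely, if $\Delta^s\to0$ for every $z$, then (\ref{void}), (\ref{sand}) and Theorem~\ref{T1}(a) give (G).
\end{proof}

For $\Gamma=\M_h$ the condition in the lemma is (A), because $\nu$ is comparable to $u^{2d/\alpha}V_d$. Under (A) and (B), the proofs of Lemma~\ref{local} and of (\ref{split}) apply unchanged to $L^+$. The factor $\frac12$ in (\ref{bias}) then shows that every subsequential limit of $L^+$ has mass $e^{-\lambda_z/2}$ at zero. The one-sided form of (\ref{sand}), used at all levels, gives $\PP(\sup X\le\theta_z)\to\exp\{-e^{-z}\}$.

\medskip
{\bf Part 4.} {\em The limit {\rm(G)} implies {\rm(B)}.} Assume (G). We first show that $W_z$ is asymptotically Poisson, by an argument with avoidance probabilities as in Kallenberg (2017).

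From $\PP(W_z=0)\ge\prod(1-p_J)$ and Lemma~\ref{link}(b) we get $\sum p_J\to\lambda_z$. Divide the blocks into $m$ groups, in each of which the sum of the $p_J$ tends to $\lambda_z/m$. Consider any $i$ of the groups. By Lemma~\ref{tools}(c), the probability that they contain no exceedance has lower limit at least $e^{-i\lambda_z/m}$. The corresponding bound holds for the other $m-i$ groups. By Lemma~\ref{tools}(c) again, the product of the two probabilities is at most $\PP(W_z=0)\to e^{-\lambda_z}$. So the first probability converges to $e^{-i\lambda_z/m}$.

By inclusion--exclusion, the number $W'\le W_z$ of groups with an exceedance converges to the binomial law with parameters $m$ and $1-e^{-\lambda_z/m}$. Moreover $\lim\E(W_z-W')\le\lambda_z^2/(2m)$. Letting $m\to\infty$, we see that $W_z$ converges in law and in expectation to a Poisson variable with mean $\lambda_z$. Hence $W_z$ is uniformly integrable along every sequence $h\to0$, and
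\begin{equation}\label{lln}
\limsup\E|W_z-\lambda_z|\le\sqrt{\lambda_z}.
\end{equation}
Next, $L\le R_1W_z+\sum_JL(J)\one\{L(J)>R_1\}$ for any $R_1>0$. By (\ref{bias}), Markov's inequality and Lemma~\ref{local},
\begin{equation}\label{trunc}
\limsup\E\sum_JL(J)\one\{L(J)>R_1\}\le\frac{\lambda_z}H\cdot\frac{\E S}{R_1}.
\end{equation}
So $L$ is uniformly integrable as well. Thus, along any sequence $h\to0$ and for any events $\Omega_h$,
\begin{equation}\label{contig}
\PP(\Omega_h)\to0\ \Longrightarrow\ \int\PP(\Omega_h\mid X(s)>\theta)\,\mu(ds)\le\frac{2\,\E[L;\Omega_h]}{\E L}\to0 .
\end{equation}

We now iterate the conditioning. Let $(s_l,\sigma_l,\xi_l)$, $l\ge1$, be independent of each other and of $X$, with independent components. Here $s_l\sim\mu$, $\sigma_l$ is a fair sign, and $\xi_l$ is distributed as $\xi$ with $z=0$. Put
\[
X_{(0)}=X,\qquad X_{(l)}=X_{(l-1)}+r(s_l,\cdot)\big(\sigma_l\xi_l-X_{(l-1)}(s_l)\big).
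\]
By (\ref{contig}) and symmetry, $X_{(1)}$ is contiguous to $X$: sets of paths whose probability tends to zero for $X$ have the same property for $X_{(1)}$. Applying one Markov kernel to both laws preserves contiguity. So each $X_{(m)}$, with $m$ fixed, is contiguous to $X$.

The event $\{\mu(|X|>\sqrt u)>1/u\}$ has probability at most $2u\bar\Phi(\sqrt u)\to0$. By contiguity and the independence of $s_l$ and $X_{(l-1)}$, it follows that $X_{(l-1)}(s_l)=o_P(u)$. Therefore
\begin{equation}\label{shift}
u(X_{(m)}-X)=\sum_{l\le m}(\sigma_l+o_P(1))K(s_l,\cdot),
\end{equation}
where the error terms do not depend on the argument.

Suppose that (B) fails. Then there is $\epsilon>0$ such that, along a sequence, the points $t$ with $\mu\{s:|K(s,t)|\ge\epsilon\}\ge\epsilon$ have measure at least $\epsilon$. Fix $R>0$ and let $\Sigma(t)^2=\sum_{l\le m}K(s_l,t)^2$. Choose $m$ so large that $\PP(\Sigma(t)\ge4R)\ge1/2$ at all these points. Define
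\[
A=\Big\{t:\Sigma(t)\ge4R,\ \sum_{l\le m}\sigma_lK(s_l,t)\ge\Sigma(t)/2\Big\}.
\]
Given the $s_l$, the second inequality has probability at least $3/32$, by the Paley--Zygmund inequality and symmetry. So $\E\mu(A)\ge3\epsilon/64$, and
\[
\PP(\mu(A)\ge\eta)\ge\eta,\qquad\eta=3\epsilon/128 .
\]
The number $\eta$ does not depend on $R$, and $A$ is independent of $X$. Since $\sum_l|K(s_l,t)|\le\sqrt m\,\Sigma(t)$, (\ref{shift}) shows that $X_{(m)}\ge X+R/u$ on $A$, with probability tending to one. On this event $X_{(m)}$ exceeds $\theta_z$ in at least
\[
W^A=\#\{J:L^+_{z-R}(A\cap J)>0\}
\]
blocks.

Condition on $A$ with $\mu(A)\ge\eta$, and write $\lambda'=\lambda_{z-R}=e^R\lambda_z$. We have
\[
L^+_{z-R}(A)\le R_1W^A+\sum_JL_{z-R}(J)\one\{L_{z-R}(J)>R_1\}.
\]
Take $R_1=4\E S/\eta$. Then (\ref{mean}) and (\ref{trunc}) give $\E W^A\ge3\eta'\lambda'-o(1)$, uniformly in $A$, where $\eta'=\eta/(12HR_1)$. Also
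\[
W^A\le\eta'\lambda'+\lambda'\one\{W^A\ge\eta'\lambda'\}+|W_{z-R}-\lambda'| .
\]
By (\ref{lln}), $\PP(W^A\ge\eta'\lambda')\ge\eta'$ if $-z$ is large and $h$ is small.

As $\eta'$ does not depend on $R$, we may take $R$ with $\eta'e^R\ge2$. Then, for all large $-z$, the field $X_{(m)}$ exceeds $\theta_z$ in at least $2\lambda_z$ blocks with probability at least $\eta\eta'-o(1)$. For $X$ this probability is at most $\lambda_z^{-1/2}+o(1)$, by (\ref{lln}). Letting $z\to-\infty$ slowly with $h$ contradicts contiguity. Hence (B) holds.

\medskip
{\bf Part 5.} {\em Below the log-correlated profile.} Assume (B) and $(\mathrm E_\kappa)$ with $\kappa<1$. We verify (A). Choose $\kappa'$ with $\max\{\kappa,0\}<\kappa'<1$, and $p\in(0,1)$ with $(1+p)\kappa'<1$. Put $\gamma=2d\kappa'$. Let $Z$ be a smooth centered Gaussian field with covariance
\[
\widetilde K(s,t)=C_0+\gamma\int_1^{1/h}e^{-\|s-t\|^2/w^2}\,\frac{dw}w=C_0+\gamma\log\frac1{h\max\{1,\|s-t\|\}}+O(1).
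\]
For a large constant $C_0$ we have $\theta^2|r(s,t)|\le\widetilde K(s,t)$ whenever $\|s-t\|>\delta_0$. Moreover $v:=\widetilde K(s,s)/\theta^2\to\kappa'<1$. Define the random measure
\[
\mathcal Z(dt)=e^{Z(t)-v\theta^2/2}\mu(dt).
\]

Let $h\le\ell\le1$, and let $\mathcal Q\subset\M_h$ have diameter at most $\ell/h$. We claim that
\begin{equation}\label{moment}
\E\mathcal Z(\mathcal Q)^{1+p}\le C\ell^\tau\mu(\mathcal Q),\qquad\tau=pd\big(1-(1+p)\kappa'\big)>0 .
\end{equation}
This is the usual fractional moment bound for multiplicative chaos. Let $\ell_j=2^{-j}\ell$, where $j\ge0$ runs up to the first index with $\ell_j\le h$, and let $B_j=B(s,\ell_j/h)$. By the Cameron--Martin formula and the subadditivity of $y^p$,
\[
\E\mathcal Z(\mathcal Q)^{1+p}=\int_{\mathcal Q}\E\Big(\int_{\mathcal Q}e^{\widetilde K(s,t)}\mathcal Z(dt)\Big)^p\mu(ds)\le C\int_{\mathcal Q}\sum_j\ell_j^{-p\gamma}\,\E\mathcal Z(B_j)^p\,\mu(ds).
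\]
On $B_j\times B_j$ we have $\widetilde K\ge(\gamma\log\ell_j^{-1}-C)^+$. Compare $Z$, by Lemma~\ref{tools}(e), with a constant field of this variance. This gives
\[
\E\mathcal Z(B_j)^p\le C\mu(B_j)^p\ell_j^{p(1-p)\gamma/2}.
\]
Since $\mu(B_j)\le C\ell_j^d$, the $j$th term above is at most $C\ell_j^\tau$, and (\ref{moment}) follows.

Let $a>0$. Let $(t_i,\sigma_i)$ be an independent Poisson process on $\mathcal Q\times\{\pm1\}$, with intensity $a\nu$ for each sign. Given these points, apply Lemma~\ref{comp} to
\[
U_i=\sigma_iX(t_i),\qquad U_i'=Z(t_i)/\theta+\sqrt{1-v}\,\zeta_i,
\]
where the $\zeta_i$ are independent standard normal variables. Only pairs with $\|t_i-t_j\|\le\delta_0$ can be more correlated in $U$ than in $U'$. Averaging over the Poisson process, we obtain
\begin{equation}\label{lap}
\E e^{-aL(\mathcal Q)}\le\E e^{-a\Lambda}+\frac{a^2}2\,\E L\int_{\mathcal Q}\E N^s\mu(ds),
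\end{equation}
where
\[
\Lambda=2\int_{\mathcal Q}\bar\Phi\Big(\frac{\theta-Z(t)/\theta}{\sqrt{1-v}}\Big)\nu(dt).
\]
Note that $\E\Lambda=\E L(\mathcal Q)$. Integrating the bound $\phi(y)\le(2\pi)^{-1/2}e^{-by+b^2/2}$ gives $\bar\Phi(y)\le b^{-1}e^{-by+b^2/2}$ for all $y\in\R$ and $b>0$. With $b=\theta\sqrt{1-v}$ and (\ref{mean}), this yields $\Lambda\le C\mathcal Z(\mathcal Q)$.

The function $f(y)=e^{-y}-1+y$ satisfies $0\le f(y)\le y^{1+p}$ for $y\ge0$. So (\ref{moment}) and (\ref{lap}) imply
\[
\E f(aL(\mathcal Q))\le Ca^{1+p}\ell^\tau\mu(\mathcal Q)+\frac{a^2}2\,\E L\int_{\mathcal Q}\E N^s\mu(ds).
\]
Sum this over a partition into cubes of diameter $\ell/h$ that satisfies (\ref{faces}) with $w=\ell^2/h$. Let $\mathcal Q(s)$ be the piece containing $s$, and put $g_a(y)=2f(ay)/(a^2y)$. By (\ref{bias}),
\begin{equation}\label{ga}
\E^*g_a\big(L^s(\mathcal Q(s))\big)\le\E^*N^s+C_a\ell^\tau .
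\end{equation}
The function $g_a$ extends to a bounded, continuous, increasing function on $[0,\infty]$, and $g_a(y)\to y$ as $a\to0$.

Using (B), let $\ell=\ell_h\to0$ so slowly that $\ell^2/h\to\infty$ and $\ell^{-8d}(\mu\otimes\mu)\{|K|>1\}\to0$. Put
\[
\Delta_1^s=L^s\{t:\delta_0<\|t-s\|\le\ell^2/h\}.
\]
By (\ref{faces}), $L^s(\mathcal Q(s))\ge N^s+\Delta_1^s$ with $\PP^*$-probability tending to one. By (\ref{ga}), every subsequential limit $(S,\Delta_1)$ of $(N^s,\Delta^s_1)$ satisfies $\E g_a(S+\Delta_1)\le\E S$ for all $a>0$. Fatou's lemma gives $\E(S+\Delta_1)\le\E S<\infty$, so $\Delta_1=0$.

For $\|t-s\|>\ell^2/h$, condition $(\mathrm E_\kappa)$ gives $e^{2|K(s,t)|}\le C\ell^{-8d}$. By (\ref{pair}) with $\beta=2$,
\[
\E^*L^s\{t\in\mathcal S(s):\|t-s\|>\ell^2/h\}\le C\ell^{-8d}(\mu\otimes\mu)\{|K|>1\}\to0 .
\]
This proves (A).

\medskip
{\bf Part 6.} {\em The integral tests.} Assume $(\mathrm T_\beta)$ with $\beta>1$. The pairs with $\|s-t\|\le\delta_0$ have measure $O(h^d)$, so (B) holds. On $\mathcal S(s)$ the exponent in $(\mathrm T_\beta)$ is at least $1/2$. By (\ref{pair}), $\E^*[\one_\Gamma(s)\Delta^s]$ is therefore at most a constant times the integral in $(\mathrm T_\beta)$. Lemma~\ref{dich} gives (G), which proves Theorem~\ref{T2}(b).

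For Theorem~\ref{T2}(c), assume (G) and take $z=0$. Fix $\beta<\beta_1<1/2$ and $\epsilon>0$ with $2\beta_1+2\epsilon<1$. By Part 4 we can choose $k_h\to\infty$ with
\begin{equation}\label{kh}
k_he^{k_h}\iint\min\{1,|K|\}\,d\mu\,d\mu\to0 .
\end{equation}
Since $L$ is uniformly integrable, $L^s$ is tight under $\PP^*$, by (\ref{bias}). Hence the set
\[
\Gamma'=\{t:\E[1/(1+L^t)]\ge1/k_h\}
\]
satisfies $\mu(\Gamma')\to1$.

{\em Claim.} For small $h$ the following holds. If $k_h\le k\le u^2$, and $A\subset\Gamma'$ has $\mu(A)\ge e^{-\beta_1k}$, then there is a finite set $F\subset A$ with
\begin{equation}\label{median}
\PP\Big(\max_FX>\theta-(2\beta_1+\epsilon)k/u\Big)\ge\frac12 .
\end{equation}

Since $\mu$ has no atoms, we may assume that $\mu(A)=e^{-\beta_1k}$. As $h^{-d}=e^{u^2/2}$, we have $\nu(A)\ge1$. Draw $\lceil\nu(A)\rceil$ independent points from the normalized restriction of $\nu$ to $A$. The probability that $X>\theta$ at one of them is at least $\E(1-e^{-L^+(A)})$. By (\ref{bias}) and the inequality $(1-e^{-y})/y\ge1/(1+y)$, this is at least $c\mu(A)/k_h$. So some $F\subset A$ with at most $2\nu(A)$ points satisfies
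\[
\PP(\max_FX>\theta)\ge ck^{-1}e^{-\beta_1k},\qquad\PP(\max_FX>\theta+\epsilon k/u)\le Ce^{-\beta_1k-\epsilon k\theta/u}.
\]
The second inequality is the union bound. By Lemma~\ref{tools}(d), the function
\[
g(y)=\Phi^{-1}\big(\PP(\max_FX\le\theta+yk/u)\big)
\]
is concave. The two bounds show that, uniformly in $k$ and $A$,
\[
g(0)\le(1+o(1))\sqrt{2\beta_1k},\qquad g(\epsilon)\ge(1-o(1))\sqrt{2(\beta_1+\epsilon)k}.
\]
For $y>0$, concavity gives $g(-y)\le(1+y/\epsilon)g(0)-(y/\epsilon)g(\epsilon)$. The right side is eventually negative if $y>\beta_1+\sqrt{\beta_1(\beta_1+\epsilon)}$. The value $y=2\beta_1+\epsilon$ qualifies, and the claim is proved.

Call $s$ exceptional if, for some $k\ge k_h$ and some sign $\sigma$, the set $A=\{t\in\Gamma':\sigma K(s,t)\ge k\}$ has measure at least $e^{-\beta_1k}$. Then $k\le u^2$. With probability tending to one, uniformly in $s$, we have $\xi-X(s)\ge(1-\epsilon)u$. On this event $\sigma X^s\ge\sigma X+(1-\epsilon)k/u$ on $A$. By (\ref{median}) and symmetry, every exceptional $s$ satisfies
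\begin{equation}\label{exc}
\PP\big(\sup|X^s|>\theta+(1-2\beta_1-2\epsilon)k_h/u\big)\ge\frac13
\end{equation}
when $h$ is small. For $X$ in place of $X^s$ this probability tends to zero, by Theorem~\ref{T1}(a). By (\ref{contig}), the points satisfying (\ref{exc}) therefore have measure $o(1)$.

Remove these points from $\Gamma'$ to obtain $\Gamma$. For $s\in\Gamma$ we have
\[
\mu\{t\in\Gamma:|K(s,t)|\ge k\}\le2e^{-\beta_1k}\qquad\text{for all }k\ge k_h .
\]
So the integral of $e^{\beta|K|}-1$ over the part of $\Gamma\times\Gamma$ where $|K|\ge k_h$ is $O(e^{-(\beta_1-\beta)k_h})$. The integral over the rest tends to zero by (\ref{kh}). This proves Theorem~\ref{T2}(c).

\medskip
{\bf Part 7.} {\em Examples.} Let $r_0\ge0$ be a stationary correlation function on $\R^n$ with $1-r_0(t)\sim\|t\|^\alpha$ at the origin and $r_0(t)=0$ for $\|t\|\ge R_0$. To obtain one, multiply $e^{-\|t\|^\alpha}$ by the normalized self-convolution of a smooth nonnegative radial bump, and rescale if $\alpha=2$. Let $Y,Y'$ be independent Gaussian fields with this correlation. For $\rho,b\in(0,1)$ consider the two-level field
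\[
X_h(t)=\sqrt{1-\rho}\,Y(t)+\sqrt\rho\,Y'(h^bt).
\]
Definition~\ref{ls} holds with $D_x$ equal to $(1-\rho)^{1/\alpha}$ times the identity. The correlation is zero beyond distance $R_0h^{-b}$, so (B) holds. It is at most $\rho$ beyond distance $R_0$, and at most $1-c$ between $\delta_0$ and $R_0$. Hence $(\mathrm E_\kappa)$ holds with $\kappa=\max\{\rho/(1-b),1-c\}$.

{\em Theorem~\ref{T3}(a).} Take $\rho=b=1/2$, so that $\kappa=1$. Let
\[
\Omega_h=\Big\{\sup_{t\in\M_h}Y'(h^{1/2}t)>u/\sqrt2+1\Big\}.
\]
Theorem~\ref{T1}(a), applied to $Y'$ on $\M_{\sqrt h}$, gives $\PP(\Omega_h)\to0$. Given $X(s)>\theta$, the variable $Y'(h^{1/2}s)-u/\sqrt2$ converges in law to $N(0,1/2)$, uniformly in $s$. So (\ref{contig}) is violated, and (G) fails.

{\em Theorem~\ref{T3}(b).} Given $\beta>1/2$, choose a small $\rho$, then $\rho'<\rho$ close to $\rho$, and then $b$, so that
\[
\rho<1-b<\frac{2\beta\rho'}{1+\rho'} .
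\]
Then (G) holds by Part 5 and Lemma~\ref{dich}. For a small constant $c$, we have $r(s,t)\ge\rho'$ whenever $\|s-t\|\le ch^{-b}$. If $\mu(\Gamma)\ge1/2$, the Cauchy--Schwarz argument of Remark 3 shows that such pairs have measure at least $c'h^{d(1-b)}$ in $\Gamma\times\Gamma$. Those with $\|s-t\|\le\delta_0$ account for only $O(h^d)$. The integrand in $(\mathrm T_\beta)$ is at least $h^{-2d\beta\rho'/(1+\rho')}-1$ on the others, so the integral diverges.

{\em Theorem~\ref{T3}(c).} Let $\zeta$ be an independent standard normal variable, and put
\[
X_h=\sqrt{1-\rho_h}\,Y+\sqrt{\rho_h}\,\zeta,\qquad\rho_h=\min\big\{Q_0(h^{-1}\operatorname{diam}\M),\ 1/\log(e^2/h)\big\}.
\]
This family is uniformly locally stationary. It has $Q(\delta)<1$ for $\delta>0$ and $Q(\delta)\le Q_0(\delta)$ for $\delta\ge R_0$. But $K\ge u^2\rho_h$ everywhere, and $\limsup u^2\rho_h>0$. So (B) fails, and by Part 4 so does (G).

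{\em Theorem~\ref{T3}(d).} Now let $Y$ have correlation $(1-|t|)^+$ on $\R$, so that $\alpha=1$, and take $\delta_0=1$. For large $k$ choose integers $m\ge e^{2k}$ and $b$ with $\frac12ke^{-k}\le m/b\le ke^{-k}$. Let $i_j(x)$ be the $j$th digit of $x\in[0,1]$ in base $b$. With independent standard normal variables $\zeta_{j,i}$, $1\le j\le m$, $0\le i<b$, define
\[
Z_k(x)=\sqrt k\sum_{j\le m}\zeta_{j,i_j(x)}.
\]
At two independent uniform points, the covariance of $Z_k$ is $k$ times a binomial variable with parameters $m$ and $1/b$. Modify $Z_k$ near its jumps, on a set of measure at most $e^{-2mk}$, by interpolating the coefficient vectors linearly and renormalizing. The coefficients become Lipschitz in $x$, the variance remains $mk$, and the covariance $C_k$ lies in $[0,mk]$. For $\beta<1$,
\begin{equation}\label{digits}
\iint(e^{\beta C_k}-1)\,dx\,dy\le\exp\{ke^{-(1-\beta)k}\}-1+2e^{-mk}\to0\qquad(k\to\infty).
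\end{equation}
For small $h$ put
\[
X_h(t)=\sqrt{1-mk/u^2}\;Y(t)+Z_k(ht)/u,
\]
where $k=k_h\to\infty$ sufficiently slowly. Then Definition~\ref{ls} holds with $D_x=1$. For $|s-t|>1$ we have $K(s,t)=C_k(hs,ht)\le mk=o(u^2)$. So (\ref{digits}) gives $(\mathrm T_\beta)$ for every $\beta<1$.

Consider the statistic $\Theta=\sum_{j,i}(e^{\sqrt k\zeta_{j,i}-k/2}-1)$ and the event $\Omega=\{\Theta>me^k/2\}$. The mean of $\Theta$ is zero and its variance is at most $mbe^k$, so $\PP(\Omega)=O(1/k)$.

Now fix $k$, and condition on $X(s)>\theta$ with $hs$ outside the modified set. As $h\to0$, the effect is to shift the $m$ variables $\zeta_{j,i_j(hs)}$ by $\sqrt k$, uniformly in $s$. After this shift, $\Theta$ has mean $m(e^k-1)$ and variance at most $mbe^k+me^{3k}$. So $\Omega$ has probability $1-O(1/k)$. If $k_h$ grows slowly enough, (\ref{contig}) is violated and (G) fails.

\medskip
{\bf Final step.} Theorem~\ref{T1}(a) was proved in Part 2, and Theorem~\ref{T1}(b) follows from Parts 3 and 4. Together with Part 5 this gives Theorem~\ref{T2}(a). Parts 6 and 7 prove the rest of Theorems~\ref{T2} and~\ref{T3}.

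For Corollary~\ref{cor}, choose $\kappa,y\in(0,1)$ with $\kappa(1-y)\ge Q(\delta_0)$. If $\delta_0<\|s-t\|\le h^{-y}$, then
\[
|K(s,t)|\le u^2Q(\delta_0)\le2d\kappa\log\frac1{h\|s-t\|}.
\]
At larger distances $|K|\le u^2Q(h^{-y})\le C$. So $(\mathrm E_\kappa)$ holds. If $Q(\delta)\log\delta\to0$, then $u^2Q(h^{-y})\to0$. Since the pairs within distance $h^{-y}$ have measure $O(h^{d(1-y)})$, (B) holds as well. \qed

\section{Miscellaneous}\label{misc}

This section contains the definition of the Pickands constant and the auxiliary results used above.

Let $\chi$ be the continuous Gaussian field on $\R^d$ with mean $-\|v\|^\alpha$ and covariance $\|v\|^\alpha+\|w\|^\alpha-\|v-w\|^\alpha$. For compact $A$ put $H(A)=\E\exp(\sup_A\chi)<\infty$. The Pickands constant is
\[
H=H_\alpha^{(d)}=\lim_{T\to\infty}T^{-d}H([0,T]^d)\in(0,\infty);
\]
see Piterbarg (1996). Let $\mathcal E$ be a standard exponential variable independent of $\chi$. Put $S(A)=V_d\{v\in A:\chi(v)+\mathcal E>0\}$ and $S=S(\R^d)$. The following representation goes back to Berman (1982); see also Aldous (1989). We include a proof for general $d$.

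\begin{lemma}\label{pick}
$H=\E[1/S]$.
\end{lemma}

\begin{proof}
Under the measure $e^{\chi(w)}d\PP$, the field $\chi(w+\cdot)-\chi(w)$ has the law of $\chi$, as one sees by comparing means and covariances. In particular the subadditive set function $H(\cdot)$ is translation invariant.

Let $A=[0,T]^d$, and let $A'\subset A$ be a Borel set. Fubini's theorem, the substitution $y=\chi(w)-y'$ and the above change of measure give, with $0/0=0$,
\[
\E\int_\R e^y\,\frac{V_d\{w\in A':\chi(w)>y\}}{V_d\{w\in A:\chi(w)>y\}}\,dy=\int_{A'}\E\frac1{S(A-w)}\,dw .
\]
For $A'=A$ the left side is $H(A)$. This shows that $H\ge\E[1/S]$ and, taking $T=1$, that $\E[1/S([-1,1]^d)]<\infty$.

For $A'=[R,T-R]^d$ with $R\ge1$, the left side falls short of $H(A)$ by at most $H(\overline{A\setminus A'})\le CRT^{d-1}$. Hence $H\le\E[1/S([-R,R]^d)]$. Let $R\to\infty$ and use dominated convergence.
\end{proof}

The next lemma is a one-sided form of the normal comparison lemma.

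\begin{lemma}\label{comp}
Let $U,U'$ be Gaussian vectors of the same length, with standard normal components and correlations $\rho_{ij},\rho'_{ij}$. Then
\[
\PP(\max U_i\le\theta)\le\PP(\max U'_i\le\theta)+\sum_{i<j:\ \rho_{ij}>\rho_{ij}'}\PP(U_i>\theta,U_j>\theta).
\]
\end{lemma}

\begin{proof}
By approximation we may assume that both vectors are nondegenerate. Interpolate linearly between the two covariance matrices. The derivative of the probability that the maximum is at most $\theta$, taken with respect to the $(i,j)$ correlation, lies between zero and the density of the $(i,j)$ pair at $(\theta,\theta)$; see the proof of Theorem 4.2.1 in Leadbetter et al.\ (1983). That density is the derivative, with respect to the correlation, of the probability that both components exceed $\theta$. Integrate, and discard the pairs with $\rho_{ij}\le\rho'_{ij}$.
\end{proof}

Finally we state the published results on which we rely.

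\begin{lemma}\label{tools}
\begin{enumerate}
\item[(a)] {\bf (Ambrosio et al., 2000, Theorem 2.83)} Let $\M$ be countably $d$-rectifiable, and let $f>0$ be $V_d$-integrable on $\M$. For almost every $x\in\M$ there is a $d$-dimensional subspace $T_x\M$ with the following property. As $\ell\to0$, the image of $\ell^{-d}f\,V_d|_\M$ under $y\mapsto(y-x)/\ell$ converges vaguely to $f(x)V_d|_{T_x\M}$.
\item[(b)] {\bf (Dudley's bound and the Borell--TIS inequality; Adler and Taylor, 2007, Theorems 1.3.3 and 2.1.1)} Let $Y$ be a continuous centered Gaussian field on a subset of $\R^n$ of diameter at most $\ell$. Suppose that $Y(t_0)=0$ for some $t_0$, and that $\E(Y(t)-Y(t'))^2\le b^2\|t-t'\|^\alpha$. Then $\PP(\sup|Y|>y)\le C\exp\{-cy^2/(b^2\ell^\alpha)\}$ for $y\ge0$, where $c,C$ depend only on $n$ and $\alpha$.
\item[(c)] {\bf (Royen, 2014)} A centered Gaussian vector $U$ satisfies $\PP(U\in A\cap A')\ge\PP(U\in A)\PP(U\in A')$ for symmetric closed convex sets $A,A'$. By path continuity and induction, this extends to finitely many events of the form $\{\sup_J|X|\le\theta\}$.
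\item[(d)] {\bf (Ehrhard, 1983)} For a Gaussian vector $U$, the function $y\mapsto\Phi^{-1}(\PP(\max_iU_i\le y))$ is concave.
\item[(e)] {\bf (Kahane, 1985)} Let $Z_1,Z_2$ be continuous centered Gaussian fields on a compact set with a finite measure $\mu$, and suppose that $\E Z_1(s)Z_1(t)\le\E Z_2(s)Z_2(t)$ for all $s,t$. For $0<p<1$,
\[
\E\Big(\int e^{Z_2-\frac12\E Z_2^2}d\mu\Big)^p\le\E\Big(\int e^{Z_1-\frac12\E Z_1^2}d\mu\Big)^p .
\]
\end{enumerate}
\end{lemma}

\bigskip
{\bf References}

\begin{description}
\item {\sc Adler, R.J. and Taylor, J.E.} (2007). {\em Random Fields and Geometry}. Springer, New York.
\item {\sc Aldous, D.} (1989). {\em Probability Approximations via the Poisson Clumping Heuristic}. Springer, New York.
\item {\sc Ambrosio, L., Fusco, N. and Pallara, D.} (2000). {\em Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press.
\item {\sc Barbour, A.D., Holst, L. and Janson, S.} (1992). {\em Poisson Approximation}. Oxford University Press.
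\item {\sc Beliaev, D. and Hegde, A.} (2026). High local maxima of stationary smooth Gaussian fields. {\em arXiv:2602.20434}.
\item {\sc Berman, S.M.} (1964). Limit theorems for the maximum term in stationary sequences. {\em Ann. Math. Statist.} {\bf 35}, 502--516.
\item {\sc Berman, S.M.} (1982). Sojourns and extremes of stationary processes. {\em Ann. Probab.} {\bf 10}, 1--46.
\item {\sc Bickel, P. and Rosenblatt, M.} (1973). On some global measures of the deviations of density function estimates. {\em Ann. Statist.} {\bf 1}, 1071--1095.
\item {\sc Bovier, A. and Kurkova, I.} (2004). Derrida's generalised random energy models 1: models with finitely many hierarchies. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 40}, 439--480.
\item {\sc Ding, J., Roy, R. and Zeitouni, O.} (2017). Convergence of the centered maximum of log-correlated Gaussian fields. {\em Ann. Probab.} {\bf 45}, 3886--3928.
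\item {\sc Ehrhard, A.} (1983). Sym\'etrisation dans l'espace de Gauss. {\em Math. Scand.} {\bf 53}, 281--301.
\item {\sc Gao, Z. and Stoev, S.} (2020). Fundamental limits of exact support recovery in high dimensions. {\em Bernoulli} {\bf 26}; {\em arXiv:1811.05124}.
\item {\sc Heiny, J., Jiang, T., Pham, T. and Qi, Y.} (2026). Maximum of sparsely equicorrelated Gaussian fields and applications. {\em arXiv:2603.05306}.
\item {\sc Kahane, J.-P.} (1985). Sur le chaos multiplicatif. {\em Ann. Sci. Math. Qu\'ebec} {\bf 9}, 105--150.
\item {\sc Kallenberg, O.} (2017). {\em Random Measures, Theory and Applications}. Springer, Cham.
\item {\sc Kistler, N. and Schmidt, M.A.} (2015). From Derrida's random energy model to branching random walks: from 1 to 3. {\em arXiv:1503.04064}.
\item {\sc Leadbetter, M.R., Lindgren, G. and Rootz\'en, H.} (1978). Conditions for the convergence in distribution of maxima of stationary normal processes. {\em Stochastic Process. Appl.} {\bf 8}, 131--139.
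\item {\sc Leadbetter, M.R., Lindgren, G. and Rootz\'en, H.} (1983). {\em Extremes and Related Properties of Random Sequences and Processes}. Springer, New York.
\item {\sc Li, J. and Muirhead, S.} (2026). The maximum of a strongly correlated Gaussian process. {\em arXiv:2605.20700}.
\item {\sc Mikhaleva, T.L. and Piterbarg, V.I.} (1997). On the distribution of the maximum of a Gaussian field with constant variance on a smooth manifold. {\em Theory Probab. Appl.} {\bf 41}, 367--379.
\item {\sc Mittal, Y. and Ylvisaker, D.} (1975). Limit distributions for the maxima of stationary Gaussian processes. {\em Stochastic Process. Appl.} {\bf 3}, 1--18.
\item {\sc Piterbarg, V.I.} (1996). {\em Asymptotic Methods in the Theory of Gaussian Processes and Fields}. American Mathematical Society, Providence.
\item {\sc Qiao, W.} (2021). Extremes of locally stationary Gaussian and chi fields on manifolds. {\em Stochastic Process. Appl.} {\bf 133}; {\em arXiv:2005.07185}.
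\item {\sc Qiao, W. and Polonik, W.} (2018). Extrema of rescaled locally stationary Gaussian fields on manifolds. {\em Bernoulli} {\bf 24}. Preprint (2015): Extrema of locally stationary Gaussian fields on growing manifolds, {\em arXiv:1510.06833}.
\item {\sc Royen, T.} (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. {\em Far East J. Theor. Stat.} {\bf 48}, 139--145.
\item {\sc Shamov, A.} (2016). On Gaussian multiplicative chaos. {\em J. Funct. Anal.} {\bf 270}, 3224--3261.
\item {\sc Tan, Z., Hashorva, E. and Peng, Z.} (2012). Asymptotics of maxima of strongly dependent Gaussian processes. {\em J. Appl. Probab.} {\bf 49}; {\em arXiv:1404.5736}.
\end{description}

\end{document}
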